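\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\operatorname{\sf E}}
\renewcommand{\Pr}{\operatorname{\sf P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\def\T{^{\sf T}}

\title{Optimal Spectral Bounds for a Few Random Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goyal, Rademacher and Vempala showed that two random spanning trees approximate all cuts of a bounded-degree graph within a factor $O(\log n)$. We determine what a few trees preserve when the degree bound is dropped and cuts are replaced by the whole Laplacian quadratic form. Let $G$ be any connected weighted graph on $n$ vertices, and let $H$ be the average of $k\ge2$ random spanning trees, with edges weighted by effective conductance. We prove that
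$L_H\succeq c\,(\eta/n)^{1/k}L_G$ with probability $1-\eta$, where $c$ is an absolute constant. This is optimal up to the value of $c$, even for cuts.

It follows that $(1+o(1))\log n/\log\alpha$ random trees are necessary and sufficient for a spectral approximation of factor $\alpha$, when $\alpha\to\infty$ and $\alpha=n^{o(1)}$. In particular, this answers in the negative the question of Kyng and Song whether $O(1)$ trees give a factor $\log n$.
\end{abstract}

\section{Introduction}

This paper gives a sharp bound on how much of a graph's connectivity survives in the union of a few of its random spanning trees. We first recall where the problem comes from.

Goyal, Rademacher and Vempala \cite{GRV} called the union of $k$ spanning trees a \emph{$k$-splicer}, and proposed it as a compact structure for fault-tolerant routing. Their main theorem concerns a $d$-regular graph and $k\ge2$ uniformly random trees. With high probability, no cut of the splicer is smaller than the same cut of the graph by more than a factor $9d^2\log n/(k-1)$. Independent sampling of $O(n)$ edges has no such property, since it can leave vertices isolated.

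The theorem is restricted in two ways: it needs small degrees, and it covers only cuts. Later work removed both restrictions at the price of more trees. After suitable reweighting, $O(\log n)$ trees approximate the Laplacian of any graph within a constant factor \cite{KS,KKS}. Those proofs use matrix Chernoff bounds, which give no lower bound on the spectrum when $k=o(\log n)$. Kyng and Song \cite{KS} asked whether a constant number of trees gives a spectral approximation of factor $\log n$. More generally, what do $k$ trees guarantee for an arbitrary graph?

We show that, for every $k\ge2$, they lose a factor of order $n^{1/k}$ in the worst direction, and no more.

\subsection{Our results}

Let $G=(V,E,w)$ be a connected graph with $n\ge2$ vertices, positive edge weights and Laplacian $L_G$. A \emph{random spanning tree} is chosen with probability proportional to the product of its edge weights. Let $T_1,\dots,T_k$ be independent random spanning trees and let $U^k_G$ be their unweighted union.

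The \emph{weighted splicer} $H$ gives an edge $e$ the weight $1/(kR_e)$ for each tree that contains it, where $R_e$ is the effective resistance of $e$ in $G$. This is the weighting of \cite{FH,KS,KKS}, and it satisfies $\E L_H=L_G$. Let $\lambda_1\le\dots\le\lambda_{n-1}$ be the eigenvalues of $L_H$ relative to $L_G$, that is, the nonzero eigenvalues of $L_G^{+}L_H$. For $A\subset V$, we write $\delta_G(A)$ for the set of edges of $G$ leaving $A$.

\begin{theorem}\label{thm:positive}
There is an absolute constant $C$ such that, for every connected weighted graph $G$ and every $k\ge2$,
\[
\E\sum_{j=1}^{n-1}\lambda_j^{-k}\ \le\ C^k(n-1).
\]
Hence, for every $0<\eta<1$, with probability at least $1-\eta$,
\[
L_H\ \succeq\ \frac1C\Big(\frac{\eta}{n}\Big)^{1/k}L_G .
\]
In particular, every cut of $H$ has at least this fraction of its weight in $G$.
\end{theorem}

The hypothesis $k\ge2$ is needed. For one tree in $K_n$, the sum $\sum_j\lambda_j^{-1}$ is $2/n$ times the sum of all pairwise distances in the tree, and its expectation has order $n^{3/2}$.

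Next we show that the bound cannot be improved, even if the weights are chosen after seeing the trees. A weighted graph $G'$ is an \emph{$\alpha$-spectral approximation} of $G$ if, after scaling its weights, $L_G\preceq L_{G'}\preceq\alpha L_G$. It is an \emph{$\alpha$-cut approximation} if the corresponding inequalities hold for the weights of all cuts.

\begin{theorem}\label{thm:negative}
Let $k\ge2$, $\ell\ge3$ and $n\ge2\ell+1$ be integers, and let $\alpha<\ell/2$. There are connected graphs on $n$ vertices of the following kinds.
\begin{enumerate}
\item[(a)] An unweighted graph of maximum degree at most $3$ for which, with probability at least $1-\exp(-n/(8\ell)^k)$, no weighting of $U^k_G$ is an $\alpha$-spectral approximation.
\item[(b)] A weighted graph of maximum degree at most $3$ for which, with probability at least $1-\exp(-n/(8\ell)^k)$, no weighting of $U^k_G$ is an $\alpha$-cut approximation, and moreover $\lambda_1\le2/\ell$.
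\item[(c)] A simple unweighted graph for which, with probability at least $1-\exp(-n/(40\ell)^{k+1})$, no weighting of $U^k_G$ is an $\alpha$-cut approximation.
\end{enumerate}
\end{theorem}

By (b), the tail bound $\Pr[\lambda_1\le t]\le n(Ct)^k$ given by Theorem~\ref{thm:positive} is sharp up to the value of $C$. By (c), the logarithmic factor of \cite{GRV} does not extend to unbounded degrees under any weighting.

If $G$ is unweighted with maximum degree $\Delta$, then $R_e\ge1/\Delta$. Theorem~\ref{thm:positive} then applies to the unweighted splicer: with probability at least $1-\eta$,
\[
\frac1{C\Delta}\Big(\frac\eta n\Big)^{1/k}L_G\ \preceq\ L_{U^k_G}\ \preceq\ L_G .
\]
Together with (a), this shows that the worst-case spectral approximation factor of a random $k$-splicer of a bounded-degree graph is $\Theta(n^{1/k})$.

For general graphs we also need to bound the top of the spectrum. This is much easier.

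\begin{theorem}\label{thm:top}
For every connected weighted graph, every $k\ge1$ and every $\beta\ge2$,
\[
\Pr[\lambda_{n-1}\ge\beta]\le n\,(2e/\beta)^{k\beta/2}.
\]
\end{theorem}

For one tree this gives $\lambda_{n-1}=O(\log n/\log\log n)$ with high probability. Kyng and Song \cite{KS} proved the upper bound $O(\log n)$ and a lower bound of order $\log n/\log\log n$.

For $k\ge2$, Theorems~\ref{thm:positive} and~\ref{thm:top} show that, with probability $0.99$, $H$ is a spectral approximation of factor
\begin{equation}\label{eq:twosided}
O\Big(n^{1/k}\Big(1+\frac{y}{\log(2+y)}\Big)\Big),\qquad y=\frac{\log n}{k}.
\end{equation}
Compare this with Theorem~\ref{thm:negative}. For $\alpha\to\infty$ with $\alpha=n^{o(1)}$, the number of random trees needed in the worst case for a factor $\alpha$ is $(1+o(1))\log n/\log\alpha$, both for cuts and spectrally. A factor $\log n$ takes $(1+o(1))\log n/\log\log n$ trees.

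Finally, a small refinement of the argument in \cite{GRV} makes the dependence on the degree in their theorem linear.

\begin{theorem}\label{thm:degree}
Let $G$ be a simple connected unweighted graph of maximum degree $\Delta$, let $k\ge2$, and put $\alpha=\max\{2,\,14\Delta\log n/(k-1)\}$. With probability at least $1-2/n^2$, every $A\subset V$ satisfies $|\delta_{U^k_G}(A)|\ge|\delta_G(A)|/\alpha$.
\end{theorem}

\subsection{Related work}

Fung and Harvey \cite{FH} (see also \cite{FHHP}) showed that $O(\varepsilon^{-2}\log^2n)$ reweighted random trees preserve all cuts within $1\pm\varepsilon$. They also showed that $\Omega(\log n)$ trees are needed for any constant factor. Theorem~\ref{thm:negative}(b) is a quantitative form of their construction from triangles.

Kyng and Song \cite{KS} obtained a spectral approximation from $O(\varepsilon^{-2}\log^2n)$ trees. Kaufman, Kyng and Sold\`a \cite{KKS} reduced the number to the optimal $O(\varepsilon^{-2}\log n)$. To our knowledge these are the best previous results for general graphs. Sparsifiers of linear size and constant factor do exist \cite{BSS}, but they are not built by sampling independent trees.

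Our proof begins by adding independent random edges to each tree. The resulting determinant-weighted distribution, and the formula for its expected inverse matrix, come from the work of Derezi\'nski, Warmuth and Hsu on volume sampling \cite{DW,DWH}. Poisson versions appear in \cite{DLM}. Lemma~\ref{lem:sprinkle} is an adaptation of these identities. Sprinkling of a different kind was used by Archer, Nachmias, Shalev and Tang \cite{ANST} to prove that the union of two uniform spanning forests of $\mathbb Z^d$, $d\ge3$, is transient.

We use trace exponentials, matrix relative entropy and Lieb's theorem in the way familiar from matrix concentration \cite{Tropp}. As in \cite{KS}, we also use that revealing tree edges lowers the probabilities of the other edges. The new part of the proof is the removal of the added edges at a cost of only a constant factor per tree.

\section{Preliminaries}

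Logarithms are natural, and $d=n-1$ from now on. Let $b_e$ be the signed incidence vector of the edge $e$, and put $v_e=\sqrt{w_e}\,L_G^{+/2}b_e$. We regard these as vectors in the $d$-dimensional space orthogonal to the constants. Set
\[
p_e=\|v_e\|^2=w_eR_e,\qquad u_e=v_e/\|v_e\|,\qquad\text{so that}\qquad \sum_e p_eu_eu_e\T=I .
\]
For a multiset $U$ of edges with multiplicities $U(e)$, let $M_U=\sum_eU(e)u_eu_e\T$. The numbers $\lambda_j$ are the eigenvalues of $M=\frac1k\sum_iM_{T_i}$.

We use the following standard facts about symmetric matrices \cite{Bhatia,Tropp}. The logarithm is operator monotone and operator concave. The function $\tr\exp$ is monotone and convex, so
\begin{equation}\label{eq:convex}
\tr e^{K}-\tr e^{K-W}\le\tr(e^KW).
\end{equation}
The Golden--Thompson inequality states that $\tr e^{K+W}\le\tr(e^Ke^W)$. Lieb's theorem \cite[Corollary 6.1]{Lieb} states that, for symmetric $K$ and $c_j\ge0$ with $\sum_jc_j=1$, the function
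\[
(X_1,\dots,X_m)\mapsto\tr\exp\Big(K+\sum_jc_j\log X_j\Big)
\]
is jointly concave on positive definite matrices.

The derivative of the logarithm at $X\succ0$ is the linear map
\[
\Lambda_X(Z)=\int_0^\infty(X+tI)^{-1}Z(X+tI)^{-1}\,\dd t .
\]
It preserves the order $\preceq$ and satisfies $\Lambda_X(X)=I$. For $Z\succeq0$ we have
\begin{equation}\label{eq:log}
\log(X+Z)-\log X=\int_0^\infty\big[(X+tI)^{-1}-(X+Z+tI)^{-1}\big]\,\dd t\ \preceq\ \Lambda_X(Z).
\end{equation}

The relative entropy of $X,Y\succ0$ is $D(X\|Y)=\tr(X\log X-X\log Y-X+Y)$.

\begin{lemma}\label{lem:transport}
We have $D(X\|Y)\ge0$. If $0\preceq Z\preceq cI$, then
\[
\tr(XZ)\le2\tr(YZ)+2cD(X\|Y),\qquad \tr(YZ)\le2\tr(XZ)+2cD(X\|Y).
\]
\end{lemma}

\begin{proof}
For positive reals, $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$. Apply this to each pair of eigenvalues of $X$ and $Y$, and sum with the squared inner products of the eigenvectors as weights. This gives $D(X\|Y)\ge\|X^{1/2}-Y^{1/2}\|_F^2$. Now use $\tr(XZ)=\|Z^{1/2}X^{1/2}\|_F^2$ and the triangle inequality.
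\end{proof}

For a bounded random matrix $\rho\succ0$ and a $\sigma$-algebra $\cF$, write $\rho_\cF=\E[\rho\mid\cF]$ and $h(\cF)=\E\tr(\rho_\cF\log\rho_\cF)$. If $\cF\subseteq\cG$, then
\begin{equation}\label{eq:chain}
h(\cG)-h(\cF)=\E D(\rho_\cG\|\rho_\cF)\ge0 .
\end{equation}

\section{Thinned and sprinkled random spanning trees}

A random spanning tree $T$ is a determinantal process \cite[Chapter 4]{LP}: for every set $Q$ of edges,
\[
\Pr[Q\subseteq T]=\det(\langle v_e,v_f\rangle)_{e,f\in Q}.
\]
In particular, a set $F$ of $d$ edges equals $T$ with probability $\det(M_F)\prod_{e\in F}p_e$. This section collects what we need about deleting random edges from $T$ and adding random edges to it.

\paragraph{Thinning.}
Give each edge of $T$ an independent uniform label in $[0,1]$, and let $Q_s$ be the set of edges with label at most $s$. For a forest $Q$, let $P_Q$ be the projection onto the orthogonal complement of $\{v_e:e\in Q\}$, and put $q_e(Q)=\|P_Qv_e\|^2\le p_e$. We have
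\[
\Pr[Q_s=Q]=s^{|Q|}(1-s)^{d-|Q|}\Pr[Q\subseteq T],\qquad
\Pr[Q+e\subseteq T]=q_e(Q)\Pr[Q\subseteq T]\quad(e\notin Q).
\]
Hence, for any function $g$,
\begin{equation}\label{eq:insert}
\E\sum_{e\in Q_s}g(Q_s-e,e)=\frac{s}{1-s}\,\E\sum_eq_e(Q_s)\,g(Q_s,e),
\end{equation}
where terms with $q_e=0$ are omitted.

For $s<1/2$, the set $Q_s$ keeps each edge of $Q_{1/2}$ independently with probability $2s$. So, for any function $\xi$ of $Q_{1/2}$,
\begin{equation}\label{eq:russo}
\frac{\dd}{\dd s}\E[\xi\, g(Q_s)]=\frac1s\,\E\Big[\xi\sum_{e\in Q_s}\big(g(Q_s)-g(Q_s-e)\big)\Big].
\end{equation}

\paragraph{Sprinkling.}
Let $\tau>0$. Add to $T$ an independent Poisson number of copies of each edge $e$, with mean $\tau p_e$, and call the resulting multiset $U$. Give every copy in $U$, including those from $T$, an independent uniform label. Let $S(s)$ be the multiset of copies with label at most $s$, and call the copies in $S=S(1/2)$ \emph{marked}. We call $(U,S)$ a \emph{sprinkled tree}. This pair of multisets does not record which copies came from $T$.

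\begin{lemma}\label{lem:sprinkle}
A sprinkled tree has the following properties.
\begin{enumerate}
\item[(a)] $\E[M_U^{-1}\mid S]\preceq(2/\tau)I$.
\item[(b)] For every function $g\ge0$,
\[
\sum_fp_f\E\big[(1+u_f\T M_U^{-1}u_f)\,g(U+f,S,f)\big]\le\frac2\tau\,\E\sum_fU(f)\,g(U,S,f).
\]
The same holds with $g(U+f,S+f,f)$ on the left.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pr_0$ be the law of $(U,S)$ when the tree is left out. Under $\Pr_0$, the multiplicities in $S$ and in $U-S$ are independent Poisson variables with means $\tau p_e/2$. Summing over the possible trees and applying the Cauchy--Binet formula, we find that the density of $\Pr$ with respect to $\Pr_0$ is
\[
\sum_{|F|=d}\det(M_F)\prod_{e\in F}p_e\,\frac{U(e)}{\tau p_e}=\tau^{-d}\det M_U .
\]

The determinant of $Z+M_U$ is affine in each multiplicity separately. Therefore
\[
\E_0[\det(Z+M_U)\mid S]=\det(Z+M_S+\tau I/2).
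\]
Comparing $Z=xx\T$ with $Z=0$ gives $\E_0[\adj M_U\mid S]=\adj(M_S+\tau I/2)$. The adjugate of a singular positive semidefinite matrix is positive semidefinite. Thus $\E[M_U^{-1}\mid S]\preceq(M_S+\tau I/2)^{-1}$, which proves (a).

For (b), a Poisson variable $N$ of mean $\mu$ satisfies $\E[N\phi(N)]=\mu\E\phi(N+1)$. Applied to the unmarked copies of $f$, this gives
\[
\E\big[(U-S)(f)\,g(U,S,f)\big]=\frac{\tau p_f}2\,\E_0\big[\tau^{-d}\det(M_{U+f})\,g(U+f,S,f)\big].
\]
Discard the outcomes with $\det M_U=0$, use $\det M_{U+f}=(1+u_f\T M_U^{-1}u_f)\det M_U$, and sum over $f$. The marked case is identical.
\end{proof}

\paragraph{Tree edges as a substitute for independent edges.}
For $A\succ0$, define
\[
\theta_f(A)=\frac1{1+u_f\T A^{-1}u_f},\qquad B(A)=\sum_fp_f\,\theta_f(A)\,u_fu_f\T .
\]
The damping factor $\theta_f(A)$ ensures that $\theta_f(A)u_fu_f\T\preceq A$.

The next lemma says that the edges of a tree increase $\log A$ about as fast as damped independent edges would. This remains true when the increase is tested against a matrix $\rho$ that depends on those edges, provided that we pay for the entropy of $\rho$.

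\begin{lemma}\label{lem:substitute}
Fix $A\succ0$. Let $(U,S)$ be a sprinkled tree, let $A(s)=A+M_{S(s)}$, and let $\rho\succ0$ be a bounded function of $S$. For $0\le a<a'\le1/10$,
\[
\int_a^{a'}\E\tr\big(\rho\,\Lambda_{A(s)}(B(A))\big)\,\dd s\le5\,\E D(\rho\|\E\rho)+5\,\E\tr\big(\rho\,(\log A(a')-\log A(a))\big).
\]
\end{lemma}

\begin{proof}
Write $\theta_f=\theta_f(A)$ and $B=B(A)$. We first ignore the Poisson copies. Suppose that $\rho$ is a function of $Q_{1/2}$, and fix $A'\succeq A$. Put $X_Q=A'+M_Q$ and $\rho_s(Q)=\E[\rho\mid Q_s=Q]$. We claim that, for $0<s\le1/10$,
\begin{equation}\label{eq:claim}
\gamma:=\E\tr\big(\rho\,\Lambda_{X_{Q_s}}(B)\big)\le5\,\frac{\dd}{\dd s}\Big[\E\tr\big(\rho_s(Q_s)\log\rho_s(Q_s)\big)+\E\tr(\rho\log X_{Q_s})\Big].
\end{equation}

\emph{The derivative.} Let $\pi_s(Q)=\Pr[Q_s=Q]$ and $\omega_s(Q)=\pi_s(Q)\rho_s(Q)$. Since $\sum_Q\omega_s(Q)$ is constant, the first term in brackets has derivative
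\[
\sum_Q\Big[\tr\big(\dot\omega_s(Q)\log\rho_s(Q)\big)-\dot\pi_s(Q)\tr\rho_s(Q)\Big]
=\frac1s\,\E\sum_{e\in Q_s}D\big(\rho_s(Q_s)\,\|\,\rho_s(Q_s-e)\big).
\]
Here dots denote derivatives in $s$, and we applied \eqref{eq:russo} to each sum. The second term is differentiated directly by \eqref{eq:russo}.

From now on write $Q=Q_s$, $X=X_Q$ and $q_e=q_e(Q)$, and put
\[
\rho^0=\rho_s(Q),\qquad\rho^e=\rho_s(Q+e),\qquad D_e=D(\rho^e\|\rho^0),\qquad W_e=\log X_{Q+e}-\log X .
\]
By \eqref{eq:insert}, the derivative in \eqref{eq:claim} equals $\sigma/(1-s)$, where
\[
\sigma=\E\sum_eq_e\big(D_e+\tr(\rho^eW_e)\big)\ge0 .
\]
It therefore suffices to prove $\gamma\le5\sigma$. Note that $\gamma=\E\tr(\rho^0\Lambda_X(B))$. We split $B$ into two parts,
\[
B=\sum_fq_f\theta_fu_fu_f\T+\sum_f(p_f-q_f)\theta_fu_fu_f\T .
\]

\emph{The first part.} The matrix $Z=\Lambda_X(\theta_eu_eu_e\T)$ satisfies $Z\preceq I$. It also satisfies $Z\preceq W_e$, by the integral in \eqref{eq:log} and the Sherman--Morrison formula, since $X\succeq A$. Lemma~\ref{lem:transport} gives $\tr(\rho^0Z)\le2\tr(\rho^eW_e)+2D_e$. So the first part contributes at most $2\sigma$ to $\gamma$.

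\emph{The second part.} This is the probability mass blocked by $Q$, and we charge it to the edges of $Q$. For $e$ with $q_e>0$, let $J\subseteq Q$ be the set of predecessors of $e$ in a uniformly random ordering of $Q+e$. The law of $J$ does not depend on $e$. Define
\[
z=\frac{P_Jv_e}{\|P_Jv_e\|},\qquad B_e(Q)=\E_J\sum_fp_f\langle u_f,z\rangle^2\,\theta_fu_fu_f\T .
\]
These matrices have three properties.
\begin{enumerate}
\item[(i)] $B_e(Q)\preceq A$, because $\sum_fp_f\langle u_f,z\rangle^2=1$.
\item[(ii)] $\sum_eq_eB_e(Q)\preceq B$, because $q_e\le\|P_Jv_e\|^2$ and $\sum_e\langle u_f,P_Jv_e\rangle^2=\|P_Ju_f\|^2\le1$.
\item[(iii)] $\sum_{e\in Q}B_e(Q-e)=\sum_f(p_f-q_f)\theta_fu_fu_f\T$. Indeed, for each ordering of $Q$, the vectors $z$ form the Gram--Schmidt basis of the span of $\{v_e:e\in Q\}$.
\end{enumerate}
Write $B_e=B_e(Q)$. By (iii) and \eqref{eq:insert}, the second part contributes
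\begin{equation}\label{eq:blocked}
\frac s{1-s}\,\E\sum_eq_e\tr\big(\rho^e\Lambda_{X_{Q+e}}(B_e)\big).
\end{equation}
Let $Y=(X+tI)^{-1}$ and $Y'=(X_{Q+e}+tI)^{-1}$. We have $B_e\preceq Y^{-1}$ by (i), and $0\preceq Y-Y'\preceq Y$. Hence
\[
Y'B_eY'\preceq2YB_eY+2(Y-Y')B_e(Y-Y')\preceq2YB_eY+2(Y-Y').
\]
Integrating over $t$ gives $\Lambda_{X_{Q+e}}(B_e)\preceq2\Lambda_X(B_e)+2W_e$. Since $\Lambda_X(B_e)\preceq I$, Lemma~\ref{lem:transport} yields
\[
\tr\big(\rho^e\Lambda_{X_{Q+e}}(B_e)\big)\le4\tr\big(\rho^0\Lambda_X(B_e)\big)+4D_e+2\tr(\rho^eW_e).
\]
By (ii) and $s/(1-s)\le1/9$, the expression \eqref{eq:blocked} is at most $\frac49(\gamma+\sigma)$. Thus $\gamma\le2\sigma+\frac49(\gamma+\sigma)$, which proves \eqref{eq:claim}.

\emph{Restoring the Poisson copies.} Condition on these copies and their labels, so that $\rho$ becomes a function of $Q_{1/2}$. Between consecutive Poisson labels we have $A(s)=A'+M_{Q_s}$ for a fixed $A'\succeq A$, and we integrate \eqref{eq:claim} over each such interval in $[a,a']$. At a Poisson label, $\log A(s)$ can only jump upward. So the second terms add up to at most $\E\tr(\rho(\log A(a')-\log A(a)))$.

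The first term in brackets in \eqref{eq:claim} is nondecreasing in $s$, so its increase over $[a,a']$ is at most its increase over $[0,1/2]$. After averaging over the conditioning, the latter is at most $\E D(\rho\|\E\rho)$ by \eqref{eq:chain}.
\end{proof}

\section{Approximating an arbitrary base graph: positive result}

With sprinkling of constant intensity, Theorem~\ref{thm:positive} would follow quickly from Lemma~\ref{lem:sprinkle}(a). The bound obtained this way has order $(1/\tau)^k$ and is useless as $\tau\to0$. We therefore let the marked edges of tree $i+1$ take over the work of the Poisson edges of tree $i$. We track a potential that dominates the moment we want, and show that its logarithm grows at a rate integrable at $\tau=0$.

\paragraph{The potential.}
Let $(U_i,S_i)$ be independent sprinkled trees built from $T_1,\dots,T_k$, with indices taken modulo $k$. Put
\[
A_i=M_{U_i},\qquad A_i(s)=A_i+M_{S_{i+1}(s)} .
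\]
Fix $a\in[0,1/20]$. Let $\langle\cdot\rangle$ denote the average over $s$ uniform in $[a,a+1/20]$ and over the labels, with all the pairs $(U_j,S_j)$ held fixed. For a function of $A_i(s)$, this is a finite convex combination indexed by the sub-multisets of $S_{i+1}$. Define
\[
K_i=-\langle\log A_i(s)\rangle,\qquad K=\sum_{i=1}^kK_i,\qquad
\Phi(\tau,a)=\E\tr e^K,\qquad\psi=\log(\Phi/d).
\]
The matrix $K_i$ depends only on $U_i$ and $S_{i+1}$. These come from different trees because $k\ge2$.

There are finitely many spanning trees, so the $A_i$ are bounded below and $e^K$ is bounded. The matrices $K$ and $\partial_aK$ grow at most logarithmically with the number of Poisson copies. Thus the expectations below are finite, and $\Phi$ is continuously differentiable for $\tau>0$, term by term.

Let $\Lambda_i=\langle\Lambda_{A_i(s)}\rangle$. Since $A_i(s)\succeq A_i$,
\begin{equation}\label{eq:basic}
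K_i\preceq-\log A_i,\qquad\Lambda_i(A_i)\preceq I .
\end{equation}
Finally, put $\rho=e^K/\Phi$, so that $\E\tr\rho=1$, and
\[
\Gamma=\E\tr\big(\rho\,\Lambda_i(B(A_i))\big).
\]
By cyclic symmetry, $\Gamma$ does not depend on $i$. The first of the next two lemmas bounds the cost of lowering $\tau$ in terms of $\Gamma$, and the second bounds $\Gamma$.

\begin{lemma}\label{lem:tau}
Let $r(\tau)=\tau^{-1/2}\big(2+\log(1+\tau^{-1/2})\big)$. Then
\[
-\partial_\tau\psi\le k\,r(\tau)\,(\Gamma+2).
\]
\end{lemma}

\begin{proof}
Let $x_{i,f}$ be the decrease in $\tr e^K$ caused by adding an unmarked copy of $f$ to $U_i$. Let $x'_{i,f}$ be the decrease caused by adding a marked copy. Differentiating the Poisson probabilities gives
\begin{equation}\label{eq:poisson}
-\partial_\tau\Phi=\frac12\sum_i\sum_fp_f\E(x_{i,f}+x'_{i,f}).
\end{equation}

Fix $i$ and $f$, and write $u=u_f$ and $\theta=\theta_f(A_i)$. Put $\kappa=\tau^{-1/2}$ and $m=\log(1+\kappa)$. Let $K_i^{\lambda}$ be $K_i$ with $A_i$ replaced by $A_i+\lambda uu\T$. We insert $f$ in two stages: first with weight $\lambda=\min\{1,\kappa\theta\}$, and then with weight $1$.

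\emph{First stage.} Let $W=K_i-K_i^\lambda$. By \eqref{eq:log} and $\lambda uu\T\preceq\kappa A_i$,
\[
0\preceq W\preceq\kappa\,\Lambda_i(\theta uu\T),\qquad W\preceq mI .
\]
In particular,
\begin{equation}\label{eq:first}
\sum_fp_f\E\tr(e^KW)\le\kappa\Gamma\Phi .
\end{equation}

\emph{Second stage.} For either kind of insertion, let $K^+$ and $\Lambda_i^+$ be the values of $K$ and $\Lambda_i$ after it. The new value of $K_i$ is $K_i^1$ in both cases. Consider
\[
\phi(t)=\tr\exp\big(K^+-K_i^1+K_i^{1/t}\big),\qquad t>0 .
\]
For $X\succ0$, the matrix
\[
(X+uu\T/t)^{-1}=X^{-1}-\frac{X^{-1}uu\T X^{-1}}{t+u\T X^{-1}u}
\]
is concave in $t$. By Lieb's theorem and monotonicity, $\phi$ is concave. Since $1/\lambda-1\le1/(\kappa\theta)$,
\[
\phi(1/\lambda)-\phi(1)\le\frac{\phi'(1)}{\kappa\theta}=\frac{1+u\T A_i^{-1}u}{\kappa}\,\tr\big(e^{K^+}\Lambda_i^+(uu\T)\big).
\]
Apply Lemma~\ref{lem:sprinkle}(b) to $(U_i,S_i)$, with the other pairs fixed and $g=\tr(e^K\Lambda_i(u_fu_f\T))$. Using \eqref{eq:basic}, we obtain
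\begin{equation}\label{eq:second}
\sum_fp_f\E\big[\phi(1/\lambda)-\phi(1)\big]\le\frac2{\kappa\tau}\,\E\tr\big(e^K\Lambda_i(A_i)\big)\le2\kappa\Phi .
\end{equation}

\emph{Unmarked copies.} Only $K_i$ changes, so $\phi(1/\lambda)=\tr e^{K-W}$. By \eqref{eq:convex}, \eqref{eq:first} and \eqref{eq:second},
\begin{equation}\label{eq:unmarked}
\sum_fp_f\E x_{i,f}\le\kappa(\Gamma+2)\Phi .
\end{equation}

\emph{Marked copies.} Now $K_{i-1}$ also decreases, say by $W'$, and $\phi(1/\lambda)=\tr e^{K-W'-W}$. The new copy belongs to $S_i(s)$ only for some values of its label, so $0\preceq W'\preceq K_{i-1}-K_{i-1}^1$. It follows that
\[
D(e^{K-W'}\|e^K)\le\tr e^K-\tr e^{K-W'}\le x_{i-1,f}.
\]
By \eqref{eq:convex} and Lemma~\ref{lem:transport},
\[
\tr e^{K-W'}-\tr e^{K-W'-W}\le\tr(e^{K-W'}W)\le2\tr(e^KW)+2m\,x_{i-1,f}.
\]
Therefore
\[
x'_{i,f}\le(1+2m)\,x_{i-1,f}+2\tr(e^KW)+\phi(1/\lambda)-\phi(1).
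\]
By \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:unmarked}, we get $\sum_fp_f\E x'_{i,f}\le(3+2m)\kappa(\Gamma+2)\Phi$. Substituting this and \eqref{eq:unmarked} into \eqref{eq:poisson} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:entropy}
We have $\psi\le k\log(2/\tau)$ and
\[
k\Gamma\le200\big(k\log(2/\tau)-\psi\big)-5\,\partial_a\psi .
\]
\end{lemma}

\begin{proof}
We reveal the sprinkled trees in order, showing the marked part of each one first. Let $\cF_i$ be generated by the pairs $(U_j,S_j)$ with $j\le i$. Let $\cG_i$ be generated by $\cF_{i-1}$ and $S_i$. Put $J_i=h(\cG_i)-h(\cF_{i-1})\ge0$.

Since $\E\rho$ has trace $1$, and by \eqref{eq:basic},
\begin{equation}\label{eq:ends}
h(\cF_0)\ge-\log d,\qquad h(\cF_k)=\E\tr(\rho K)-\log\Phi\le-\sum_i\E\tr(\rho\log A_i)-\log\Phi .
\end{equation}
Let $Y=\exp\big(\log\rho_{\cG_i}+\log(\tau A_i^{-1}/2)\big)$. The Golden--Thompson inequality and Lemma~\ref{lem:sprinkle}(a) give
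\[
\E\tr Y\le\E\tr\big(\rho_{\cG_i}\cdot\tau A_i^{-1}/2\big)\le1 .
\]
Expanding the inequality $\E D(\rho_{\cF_i}\|Y)\ge0$ now shows that
\[
h(\cF_i)-h(\cG_i)\ge-\E\tr(\rho\log A_i)-\log(2/\tau).
\]
Sum this over $i$ and compare with \eqref{eq:ends}. The terms containing $\log A_i$ cancel, leaving
\begin{equation}\label{eq:budget}
0\le\sum_{i=1}^kJ_i\le k\log(2/\tau)-\psi .
\end{equation}
This proves the first assertion.

Next let
\[
\nu=\E\tr\big(\rho\,(\log A_i(a+1/20)-\log A_i(a))\big),
\]
which does not depend on $i$. Differentiating the average that defines $K_i$ gives $-\partial_a\psi=20k\nu$.

Fix $1\le i\le k-1$. Given $S_{i+1}$, the labels of its copies are independent of all the pairs $(U_j,S_j)$. So we may replace $\rho$ by $\rho_{\cG_{i+1}}$ in the expressions for $\Gamma$ and $\nu$ with index $i$. Condition on $\cF_i$, and apply Lemma~\ref{lem:substitute} to $A=A_i$, the sprinkled tree $(U_{i+1},S_{i+1})$ and the matrix $\rho_{\cG_{i+1}}$. After averaging and using \eqref{eq:chain}, this gives
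\[
\Gamma\le100\,(J_{i+1}+\nu).
\]
Sum over these $k-1$ values of $i$ and multiply by $k/(k-1)\le2$. By \eqref{eq:budget}, the result is $k\Gamma\le200(k\log(2/\tau)-\psi)+100k\nu$, as required.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:positive}).]
Both $r(\tau)$ and $r(\tau)\log(2/\tau)$ are integrable at $0$. Choose an absolute constant $\tau_0\in(0,1)$ with $\int_0^{\tau_0}r\le1/100$. For $0<\tau\le\tau_0$, put
\[
a(\tau)=5\int_\tau^{\tau_0}r(t)\,\dd t\in[0,1/20],\qquad\Psi(\tau)=\psi(\tau,a(\tau)).
\]
When we combine Lemmas~\ref{lem:tau} and~\ref{lem:entropy}, the terms containing $\partial_a\psi$ cancel along this path:
\[
-\Psi'=-\partial_\tau\psi+5r\,\partial_a\psi\le r\,\big(200k\log(2/\tau)+2k-200\Psi\big).
\]
Thus $-\Psi'\le kr\,(200\log(2/\tau)+2)$ wherever $\Psi\ge0$. Also $\Psi(\tau_0)\le k\log(2/\tau_0)$. Hence $\Psi(\tau)\le C_1k$ for all $0<\tau\le\tau_0$, where
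\[
C_1=\log(2/\tau_0)+\int_0^{\tau_0}r(t)\big(200\log(2/t)+2\big)\,\dd t
\]
is an absolute constant.

With probability $e^{-k\tau d}$, independently of the trees, there are no Poisson copies at all. In that case $A_i(s)\preceq M_{T_i}+M_{T_{i+1}}$. Operator monotonicity and concavity of the logarithm then give
\[
K\succeq-\sum_i\log(M_{T_i}+M_{T_{i+1}})\succeq-k\log(2M).
\]
Therefore $e^{-k\tau d}\,\E\tr(2M)^{-k}\le\Phi(\tau,a(\tau))\le d\,e^{C_1k}$. Letting $\tau\to0$ proves the moment bound with $C=2e^{C_1}$. The bound on $\lambda_1$ follows from Markov's inequality.
\end{proof}

The top of the spectrum needs only the thinning identities.

\begin{proof}[Proof (of Theorem~\ref{thm:top}).]
For symmetric $Z$ and $t\ge0$, let $g(Q)=\tr\exp(Z+tM_Q)$. By the Golden--Thompson inequality,
\[
g(Q+e)-g(Q)\le(e^t-1)\,u_e\T\exp(Z+tM_Q)\,u_e .
\]
Using \eqref{eq:russo}, \eqref{eq:insert} and $q_e\le p_e$, we get
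\[
\frac{\dd}{\dd s}\E g(Q_s)\le\frac{e^t-1}{1-s}\,\E g(Q_s).
\]
So $\E g(Q_{1/2})\le\exp(e^t-1)\tr e^Z$. Apply this to the $k$ trees in turn. If $M'$ is the sum of their matrices $M_{Q_{1/2}}$, then $\E\tr e^{tM'}\le d\exp(k(e^t-1))$.

The matrix $kM-M'$ has the same law as $M'$. By convexity of $\tr\exp$, the same bound therefore holds for $\E\tr e^{tkM/2}$. Now apply Markov's inequality with $t=\log(\beta/2)$.
\end{proof}

\section{Approximating an arbitrary base graph: negative result}

Each example consists of many copies of a small graph, on one of which all $k$ trees are likely to make the same bad choice.

\begin{proof}[Proof (of Theorem~\ref{thm:negative}).]
Given a small graph on $m$ vertices, take $\lfloor n/m\rfloor\ge n/(2m)$ disjoint copies. Join them in a chain by bridges with distinct endpoints, and attach the remaining vertices as a pendant path at one further vertex. A random spanning tree restricts to independent random spanning trees of the copies. So, if the $k$ trees are bad on a given copy with probability at least $q$, some copy is bad with probability at least $1-\exp(-qn/(2m))$.

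Any function on a copy extends to the whole graph so that it is constant across all other edges. Hence an $\alpha$-approximation of $G$ restricts to an $\alpha$-approximation of each copy. We scale its weights $w'$ so that it lies between $G$ and $\alpha G$.

(a) Use a cycle of length $\ell$, and call it bad if all trees omit the same edge. Then $q=\ell^{1-k}$. In a bad copy the splicer is a path. Each path edge forms a cut of size $2$ together with the missing edge, so its weight is at most $2\alpha$. Testing with the function that takes the values $1,\dots,\ell$ along the path gives
\[
(\ell-1)+(\ell-1)^2\le2\alpha(\ell-1).
\]
Thus $\alpha\ge\ell/2$.

(b) Use a triangle $xyz$ in which $xy$ has weight $\ell$ and the other edges have weight $1$. Call it bad if all trees omit $xy$. Then $q=(2\ell+1)^{-k}\ge(3\ell)^{-k}$, and $6(3\ell)^k\le(8\ell)^k$. In a bad copy, the cuts $\{x\}$ and $\{y\}$ force $w'_{xz},w'_{yz}\ge\ell+1$. The cut $\{z\}$ forces $w'_{xz}+w'_{yz}\le2\alpha$. So $\alpha\ge\ell+1$. In $H$ the edge $xz$ has weight $(2\ell+1)/(\ell+1)<2$, so the cut $\{x\}$ also shows that $\lambda_1\le2/\ell$.

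(c) Join two copies of $K_\ell$ by a perfect matching. For one matching edge $xy$, add a new vertex $z$ adjacent to $x$ and $y$. Call this graph bad if all trees avoid the matching.

Without $z$, the nonzero Laplacian eigenvalues are $2$, $\ell$ and $\ell+2$, with multiplicities $1$, $\ell-1$ and $\ell-1$. So there are $\ell^{\ell-2}(\ell+2)^{\ell-1}$ spanning trees. Adding $z$ multiplies this number by $2+R\le3$, where $R$ is the effective resistance of $xy$ before the addition. Exactly $\ell^{2(\ell-2)}$ spanning trees avoid the matching. Hence
\[
q\ge\big(3e^2(\ell+2)\big)^{-k}\ge(40\ell)^{-k}.
\]
In a bad copy, the cuts around the two cliques force $w'_{xz},w'_{yz}\ge\ell+1$. The cut $\{z\}$ again gives $\alpha\ge\ell+1$.
\end{proof}

\section{Cuts of a bounded-degree base graph}

We follow \cite{GRV} in using the first tree to count cuts and the other trees to cover them. Only the tail estimate is different.

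\begin{proof}[Proof (of Theorem~\ref{thm:degree}).]
Each edge lies in a random spanning tree with probability $R_e\ge1/\Delta$. By negative correlation \cite[Chapter 4]{LP}, the trees $T_2,\dots,T_k$ all avoid a given set of $j$ edges with probability at most $e^{-j(k-1)/\Delta}$.

Condition on $T_1$. Consider a cut with $m$ edges in $G$, of which $a\ge1$ lie in $T_1$. It can violate the conclusion only if $m>\alpha a$, and then $\alpha\le n^2$. A violation requires the other trees to avoid some $m-\lfloor m/\alpha\rfloor\ge m/2$ of its edges. This has probability at most
\[
\binom m{\lfloor m/\alpha\rfloor}e^{-m(k-1)/(2\Delta)}\le(e\alpha)^{m/\alpha}\,n^{-7m/\alpha}\le n^{-3m/\alpha}\le n^{-3a}.
\]
A cut is determined by its edges in $T_1$, so at most $n^a$ cuts have a given value of $a$. The total probability of a violation is at most $\sum_{a\ge1}n^{-2a}\le2/n^2$.
\end{proof}

\section{Discussion}

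The proofs of Theorems~\ref{thm:positive} and~\ref{thm:top} use only the identity $\sum_ev_ev_e\T=I$ and the determinantal law. They therefore hold for volume sampling from any finite isotropic system of vectors. We have not tried to optimize the constant $C$, which the proof makes very large.

Two gaps remain. First, the bound on the bottom of the spectrum is sharp, but the two-sided factor \eqref{eq:twosided} exceeds $n^{1/k}$ by a term coming from the top. This term is absent for the unweighted splicer of an unweighted bounded-degree graph. We do not know whether some other weighting of the splicer removes it for all graphs. Second, for cuts of simple unweighted graphs, our results place the exponent between $1/(k+1)$ and $1/k$.

\begin{thebibliography}{99}

\bibitem{ANST} E.~Archer, A.~Nachmias, M.~Shalev, and P.~Tang. The union of independent USFs on $\mathbb Z^d$ is transient. arXiv:2311.09183, 2023.

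\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41(6):1704--1721, 2012.

\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{DLM} M.~Derezi\'nski, F.~Liang, and M.~W. Mahoney. Exact expressions for double descent and implicit regularization via surrogate random design. arXiv:1912.04533, 2019.

\bibitem{DW} M.~Derezi\'nski and M.~K. Warmuth. Reverse iterative volume sampling for linear regression. \emph{J. Mach. Learn. Res.}, 19, 2018.

\bibitem{DWH} M.~Derezi\'nski, M.~K. Warmuth, and D.~Hsu. Correcting the bias in least squares regression with volume-rescaled sampling. In \emph{AISTATS}, 2019.

\bibitem{FHHP} W.~S. Fung, R.~Hariharan, N.~J.~A. Harvey, and D.~Panigrahi. A general framework for graph sparsification. In \emph{STOC}, 2011.

\bibitem{FH} W.~S. Fung and N.~J.~A. Harvey. Graph sparsification by edge-connectivity and random spanning trees. arXiv:1005.0265, 2010.

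\bibitem{GRV} N.~Goyal, L.~Rademacher, and S.~Vempala. Expanders via random spanning trees. In \emph{SODA}, 2009. arXiv:0807.1496.

\bibitem{KKS} T.~Kaufman, R.~Kyng, and F.~Sold\`a. Scalar and matrix Chernoff bounds from $\ell_\infty$-independence. In \emph{SODA}, 2022. arXiv:2111.02177.

\bibitem{KS} R.~Kyng and Z.~Song. A matrix Chernoff bound for strongly Rayleigh distributions and spectral sparsifiers from a few random spanning trees. In \emph{FOCS}, 2018. arXiv:1810.08345.

\bibitem{Lieb} E.~H. Lieb. Convex trace functions and the Wigner--Yanase--Dyson conjecture. \emph{Adv. Math.}, 11:267--288, 1973.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Tropp} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8(1--2):1--230, 2015.

\end{thebibliography}

\end{document}
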